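\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Rw}{R^\star_{\textnormal{worst}}}
\newcommand{\Ra}{R^\star_{\textnormal{avg}}}
\newcommand{\Lw}{R^{\textnormal{lin}}_{\textnormal{worst}}}
\newcommand{\La}{R^{\textnormal{lin}}_{\textnormal{avg}}}
\newcommand{\MN}{R_{\sf MN}}
\newcommand{\Rup}{R^{\textnormal{up}}}
\allowdisplaybreaks

\begin{document}
\title{Converses and Gap Results for Coded Caching\\ below the Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A new lower bound determines the worst-case rate-memory tradeoff of coded caching to within a factor of $8/5$, for all numbers of receivers and files and all cache sizes. The best earlier factor is $2.00884$. In the average-case scenario, the factor $8/5$ is approached as the cache size $M$ grows. If the caching functions are linear, the gap closes: in both scenarios the scheme of Maddah-Ali and Niesen is optimal up to a factor $1+O(M^{-1/3})$, uniformly in the numbers of receivers and files.
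\end{abstract}

\section{Introduction}

We study the coded caching problem of Maddah-Ali and Niesen \cite{MN}. A transmitter holds $N$ files and is connected to $K$ receivers by one noiseless link. Each receiver fills a cache of the size of $M$ files before it knows which file it wants. Once the demands are announced, a single broadcast has to satisfy all of them. The smallest size of this broadcast, as a function of $M$, is the \emph{rate-memory tradeoff}. It can be measured for the \emph{worst} demand vector or on \emph{average}.

The tradeoff is known when the caches hold uncoded bits \cite{WTP,YMA16}. Coded cache contents can do better \cite{MN,GV,CaoXu}, and in general the tradeoff is known only up to a constant factor. For the worst case this factor was $12$ in \cite{MN} and $4$ in \cite{GR}, and for the average case it was $4.7$ in \cite{WLG}. Wang, Saeedi Bidokhti, and Wigger \cite{WSW} lowered the factors to $2.315$ and $2.507$. Yu, Maddah-Ali, and Avestimehr \cite{YMA} obtained $2.00884$ for both, which is still the value quoted in \cite{Tun}. They also proved that the scheme of \cite{MN} is optimal as $N\to\infty$ if $K\le5$. To our knowledge the same question for $K\ge6$ has been open even for linear codes, for which the case $N=K=3$ is solved in \cite{CaoXu}.

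This paper lowers the worst-case factor to $1.6$ for all parameters, and to $1.45$ when $M$, $N/M$, and $KM/N$ are large. For the average case we obtain $1.6+O(M^{-1/3})$. These results hold for arbitrary codes. For linear caching functions and arbitrary delivery, we show that the scheme of \cite{MN} is asymptotically optimal for every $K$. We do not settle whether this is also true of nonlinear caching functions.

The converses behind the gap results of \cite{WSW,YMA} reveal the caches one at a time and add up the remaining uncertainty about one new file per step. They are weakest when the caches are independent and each cache describes every file separately. We show that precisely such caches are expensive under a second family of demands, in which many receivers slide through the library side by side. Demands of this kind underlie the second converse of \cite[Theorem~4]{YMA}. The new step is to use them \emph{conditionally on each number of revealed caches}, and to combine all the resulting inequalities.

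\section{Detailed Problem Setup}

The files $W_1,\dots,W_N$ are independent and uniform on $\{0,1\}^F$. Receiver~$k$ stores a function $Z_k$ of the files with at most $2^{FM}$ values, where $0<M<N$. For a demand vector $\mathbf d\in\{1,\dots,N\}^K$, the transmitter sends a function $X_{\mathbf d}$ of the files with at most $2^{FR_{\mathbf d}}$ values. Receiver~$k$ must recover $W_{d_k}$ without error from $(\mathbf d,X_{\mathbf d},Z_k)$.

\begin{definition}
The tradeoffs $\Rw(M)$ and $\Ra(M)$ are the infima, over all $F$ and all codes, of $\max_{\mathbf d}R_{\mathbf d}$ and of $N^{-K}\sum_{\mathbf d}R_{\mathbf d}$. The tradeoffs $\Lw(M)$ and $\La(M)$ are the same infima over the codes in which each $Z_k$ is an $\mathbb F_2$-linear function of the files. Encoders and decoders are never restricted.
\end{definition}

Throughout, we write
\[
p:=M/N,\qquad \rho:=N/M,\qquad t:=KM/N .
\]
Let $\MN(K,\cdot)$ be the convex piecewise-linear function through the points $\big(\frac jK,\frac{K-j}{j+1}\big)$, $j=0,\dots,K$, continued by zero beyond $1$. The rate $\MN(K,p)$ is achievable with uncoded, and hence linear, caching \cite{MN}. Jensen's inequality for a binomial $(K,p)$ variable $J$ gives
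\begin{equation}\label{eq:dec}
\MN(K,p)\le\mathbb E\,\frac{K-J}{J+1}=(\rho-1)\big(1-(1-p)^K\big)\le\rho-1 .
\end{equation}

\section{Main Results}

\subsection{Worst-Case Scenario}

Call a positive integer $s$ \emph{admissible} if $s(M+1)\le N$ and, when $s\ge2$, also $(s+1)M\le N$. For such $s$ define $T:=s(s+1)/2$ and
\[
r_a:=s-a+1,\qquad T_a:=\sum_{1\le i<a}r_i,\qquad \nu_a:=N-aM,\qquad \sigma_a:=\sqrt{\nu_a^2+T_aM^2},
\]
\[
S:=\sum_{a=1}^s\sigma_a+\sqrt T\,\nu_s,\qquad
D_q:=sN^2+\frac{s^3-s}{3q}+(q-2)\sum_{a=1}^sr_a\nu_{a-1}+(q-1)TM .
\]

\begin{theorem}\label{thm:conv}
Let $s$ be admissible, $q$ a positive integer, and $B\ge5/2$ a real number such that
\begin{equation}\label{eq:users}
K\ge s-1+\Big\lceil\frac{N-1}q\Big\rceil+\Big\lceil\frac Bq-\frac12\Big\rceil .
\end{equation}
Then
\begin{equation}\label{eq:conv}
\Rw(M)\ge\frac{2\sqrt T(B-1)S-D_q}{TB^2}.
\end{equation}
\end{theorem}
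\begin{IEEEproof}See Section~\ref{sec:conv}.\end{IEEEproof}

For $N=1$ the tradeoff equals $1-M$. For $N\ge2$ we compare it with
\[
\Rup(M):=\min\Big\{\MN(K,p),\ \frac N{M+1}\Big\}.
\]

\begin{theorem}\label{thm:gap}
For all $K\ge1$, $N\ge2$, and $0<M<N$,
\[
\tfrac58\,\Rup(M)\le\Rw(M)\le\Rup(M).
\]
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:gap}.\end{IEEEproof}

Unlike in \cite{WSW,YMA}, the upper bound here comes from centralized schemes. Its second term uses coded cache contents.

\begin{remark}\label{rem:asym}
As $\min\{M,\rho,t\}\to\infty$,
\[
\limsup\frac{\MN(K,p)}{\Rw(M)}\le\frac1{(2-\sqrt2)(5/2-\sqrt2)^2}<1.45 .
\]
This is proved in Section~\ref{sec:asym}.
\end{remark}

\subsection{Average-Case Scenario}

\begin{theorem}\label{thm:avg}
For all $K$, $N$, and $0<M<N$,
\[
\tfrac58\big(1-3M^{-1/3}\big)\MN(K,p)\le\Ra(M)\le\MN(K,p).
\]
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:avg}.\end{IEEEproof}

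This improves on the factor $2.00884$ only when $M$ is large.

\subsection{Linear Caching Functions}

\begin{theorem}\label{thm:lin}
For all $K$, $N$, $0<M<N$, and $1\le k\le\min\{K,N\}$,
\begin{equation}\label{eq:lin1}
\Lw(M)\ge\MN\Big(k,\frac M{N-k+1}\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:lin2}
\big(1-3M^{-1/3}\big)\MN(K,p)\le\La(M)\le\Lw(M)\le\MN(K,p).
\end{equation}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:avg}.\end{IEEEproof}

In particular, for any fixed $K$ and $p$, both linear tradeoffs converge to $\MN(K,p)$ as $N\to\infty$. The proof applies equally over any other finite field.

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

\subsection{Auxiliary Lemmas}

Fix a code with $R_{\mathbf d}\le R$ for all $\mathbf d$, and measure entropies in units of $F$ bits. As in \cite{Tian}, we run the code in parallel on independent libraries, once for each relabeling of the receivers and the files. We may therefore assume that the joint entropy of a set of caches and a set of files depends only on the sizes of the two sets.

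Write $Z^a=(Z_1,\dots,Z_a)$ and $W^a=(W_1,\dots,W_a)$, and define
\begin{align*}
h_a(m)&:=H(W^N\mid Z^a,W^{N-m}), & g_a&:=h_a(N-a),\\
w_a&:=H(W_a\mid Z^a,W^{a-1}), & x_a&:=R-\sum_{i\le a}w_i,\\
\zeta_a(m)&:=H(Z_a\mid Z^{a-1},W^{N-m}), & G_a&:=\nu_a-\sum_{i\le a}w_i .
\end{align*}
By symmetry, and because conditioning reduces entropy, the following hold.
\begin{itemize}
\item The function $h_a$ is convex, $h_a(0)=0$, and $w_a=h_a(N-a+1)-h_a(N-a)$.
\item We have $1\ge w_1\ge w_2\ge\dots\ge0$.
\item The function $\zeta_a=h_{a-1}-h_a$ is nondecreasing and at most $M$.
\end{itemize}
Consequently $g_a\ge g_{a-1}-M-w_a$, and so $g_a\ge G_a$.

The first lemma is the basic step of \cite{WSW,YMA}, with its remainder term kept.

\begin{lemma}\label{lem:basic}
If some $a$ receivers demand distinct files in $\mathbf d$, then the entropy of $X_{\mathbf d}$ given their caches and their demanded files is at most $x_a$.
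\end{lemma}
\begin{IEEEproof}
Label receivers and files so that $d_i=i$ for $i\le a$. Since $(X_{\mathbf d},Z_i)$ determines $W_i$,
\[
H(X_{\mathbf d}\mid Z^{i-1},W^{i-1})\ge H(X_{\mathbf d}\mid Z^{i},W^{i-1})=w_i+H(X_{\mathbf d}\mid Z^i,W^i).
\]
Sum over $i\le a$.
\end{IEEEproof}

The case $s=1$ of the next lemma is essentially the argument behind \cite[Theorem~4]{YMA}.

\begin{lemma}\label{lem:slide}
Let $1\le a\le s\le N-1$, $q\ge1$, and $n\ge0$ be integers, and put $L:=\lceil(N-a)/q\rceil$. If $K\ge s-1+L+n$, then
\[
\sum_{i=0}^{L-1}\zeta_a(N-a-iq)\ge\sum_{b=1}^n\ \max_{a\le c\le s}\,(g_c-bq\,x_c)^+ .
\]
\end{lemma}
\begin{IEEEproof}
Reserve the receivers in $\{1,\dots,s\}\setminus\{a\}$, and call $L+n$ other receivers $u_{-n},\dots,u_{L-1}$. For $j=1,\dots,nq$, let $X_j$ be the broadcast for the following demands. A reserved receiver $c$ demands file $c$. Receiver $u_i$ demands file $a+i+j$ if $a<a+i+j\le N$, and file $a$ otherwise. Any other demands are arbitrary.

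Put $Y_b:=(Z^{a-1},X_1,\dots,X_{bq})$, read $W^m$ as $W^N$ when $m>N$, and let
\[
Q_b:=\sum_{i=0}^{L-1}H\big(Z_{u_{i-b}}\mid Y_b,W^{a+iq}\big),\qquad b=0,\dots,n .
\]
From $X_{(b-1)q+1},\dots,X_{bq}$, receiver $u_{i-b+1}$ decodes all files with index in $(a+iq,\,a+(i+1)q]$. Hence
\begin{align*}
H\big(Z_{u_{i-b+1}}\mid Y_{b-1},W^{a+iq}\big)&\ge H\big(Z_{u_{i-b+1}}\mid Y_{b},W^{a+iq}\big)\\
&=H\big(W^{a+(i+1)q}\mid Y_b,W^{a+iq}\big)+H\big(Z_{u_{i+1-b}}\mid Y_b,W^{a+(i+1)q}\big).
\end{align*}
The last term vanishes for $i=L-1$. Summing over $i$ gives
\[
Q_{b-1}-Q_b\ge H(W^N\mid Y_b,W^a)-H(Z_{u_{-b}}\mid Y_b,W^a)=H(W^N\mid Y_b,W^a,Z_{u_{-b}}).
\]
Fix $c\in\{a,\dots,s\}$. In each of $X_1,\dots,X_{bq}$, the receivers $1,\dots,a-1,u_{-b},a+1,\dots,c$ demand the files $1,\dots,c$. Given their caches and $W^c$, the library has entropy $g_c$, and by Lemma~\ref{lem:basic} each of these broadcasts has entropy at most $x_c$. Therefore $Q_{b-1}-Q_b\ge(g_c-bq\,x_c)^+$. Now sum over $b$. By symmetry $Q_0$ is the left side of the claim, and $Q_n\ge0$.
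\end{IEEEproof}

Consider twice the area under the piecewise-linear interpolation of $h_a$ on $[0,N-a]$:
\[
V_a:=2\sum_{m=1}^{N-a}h_a(m)-g_a,\qquad V_0=N^2 .
\]
The next lemma says that a small $w_a$ forces this area to remain large, whereas a small $x_a$ forces it to drop quickly. Let
\[
f_a(y):=\max_{a\le c\le s}(G_c-yx_c)^+ .
\]

\begin{lemma}\label{lem:area}
Under the assumptions of Theorem~\ref{thm:conv}, for $1\le a\le s$ and every real $j\ge0$,
\begin{align}
V_a&\ge2jG_a-j^2w_a,\label{eq:V1}\\
V_{a-1}-V_a&\ge2\int_0^Bf_a(y)\,dy+G_{a-1}-(q-1)(G_a+2M).\label{eq:V2}
\end{align}
\end{lemma}
\begin{IEEEproof}
By convexity, $h_a(N-a-y)\ge G_a-yw_a$ for $0\le y\le N-a$. Since $h_a(0)=0$, the right side is nonpositive for $y\ge N-a$. Thus $V_a\ge2\int_0^\infty(G_a-yw_a)^+dy$, which implies \eqref{eq:V1}.

For \eqref{eq:V2}, start from the identity
\[
V_{a-1}-V_a=2\sum_{m=1}^{N-a}\zeta_a(m)+g_{a-1}+g_a .
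\]
Take $n=\lceil B/q-1/2\rceil$. Monotonicity of $\zeta_a$ and Lemma~\ref{lem:slide} give
\[
\sum_{m=1}^{N-a}\zeta_a(m)\ge\zeta_a(N-a)+q\sum_{i=1}^{L-1}\zeta_a(N-a-iq)\ge q\sum_{b=1}^nf_a(bq)-(q-1)M .
\]
The function $f_a$ is nonnegative and convex. It is nonincreasing because $x_c\ge0$, and $f_a(0)=G_a$ because $G_a\ge N-s(M+1)\ge0$. The trapezoid rule on $[0,nq]$, together with $B\le(n+\frac12)q$, yields
\[
q\sum_{b=1}^nf_a(bq)\ge\int_0^Bf_a(y)\,dy-\frac q2G_a .
\]
Combine the three displays with $g_{a-1}\ge G_{a-1}$ and $g_a\ge G_a$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:conv}}

Passing from $G_a-yx_a$ to $G_{a-1}-yx_{a-1}$ adds $M-(y-1)w_a$. Since $w_a$ is nonincreasing, the indices $a$ for which this amount is positive form a final segment of $\{1,\dots,s\}$. Hence
\[
f_i(y)\ge G_s-yx_s+\sum_{a=i+1}^s\big(M-(y-1)w_a\big)^+ .
\]
Choose $b_a\in[0,B]$ for $a\ge2$, and integrate the $a$th summand only up to $b_a$. As $T_1=0$, we obtain
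\begin{equation}\label{eq:F}
\sum_{i=1}^s2r_i\int_0^Bf_i\ge T(2BG_s-B^2x_s)+\sum_{a=1}^sT_a\big(2b_aM+(2b_a-b_a^2)w_a\big).
\end{equation}
Now $sN^2=\sum_aV_a+\sum_ar_a(V_{a-1}-V_a)$. So for all $j_1,\dots,j_s\ge0$, Lemma~\ref{lem:area} and \eqref{eq:F} give
\begin{align}
sN^2\ge{}&\sum_a(2j_aG_a-j_a^2w_a)+T(2BG_s-B^2x_s)+\sum_aT_a\big(2b_aM+(2b_a-b_a^2)w_a\big)\nonumber\\
&+\sum_ar_a\big(G_{a-1}-(q-1)(G_a+2M)\big).\label{eq:master}
\end{align}
We take
\[
\lambda:=\sqrt T(B-1),\qquad U_a:=\lambda\nu_a/\sigma_a,\qquad j_a:=U_a-r_a,\qquad b_a:=1+\lambda M/\sigma_a .
\]
These choices are allowed. If $s=1$, then $j_1=B-2>0$. If $s\ge2$, then $\nu_a\ge r_aM$. Since $T-T_a=r_a(r_a+1)/2$, we have $T\le r_a^2+T_a\le2T$. It follows that $\sigma_a\ge\sqrt TM$, so $b_a\le B$. It also follows that $U_a\ge(B-1)r_a/\sqrt2\ge r_a$.

Insert the definitions of $G_a$ and $x_s$ into \eqref{eq:master}, and collect the coefficient of $-w_a$, writing $r=r_a$. Since $U_a$ is nonincreasing in $a$, the first sum contributes
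\[
j_a^2+2\sum_{i\ge a}j_i\le(U_a-r)^2+2rU_a-r(r+1)=U_a^2-r .
\]
The other three terms contribute
\[
T(2B-B^2),\qquad T_a\big((b_a-1)^2-1\big),\qquad\tfrac12r(r-1)-\tfrac12(q-1)r(r+1).
\]
Because $U_a^2+T_a(b_a-1)^2=T(B-1)^2$, the total is at most
\[
r(r-1)-\tfrac12(q-1)r(r+1)\le r(r-1)/q .
\]
As $0\le w_a\le1$, the terms containing $w_1,\dots,w_s$ add up to at least $-(s^3-s)/(3q)$.

Using $T\nu_s+M\sum_aT_a=\sum_ar_a\nu_a$, the remaining terms on the right of \eqref{eq:master} add up to
\[
2\lambda S-TB^2R-(q-2)\sum_ar_a\nu_{a-1}-(q-1)TM .
\]
Therefore $TB^2R\ge2\lambda S-D_q$, which is \eqref{eq:conv}.

\section{Proof of the Gap Results in Theorem~\ref{thm:gap} and Remark~\ref{rem:asym}}\label{sec:gap}

\subsection{The Upper Bound}

To achieve $R=N/(M+1)$, we exchange the roles of caches and broadcasts. Introduce one virtual receiver for each of the $N^K$ demand vectors, and apply the scheme of \cite{MN} to them with cache size $R$. By \eqref{eq:dec}, its broadcasts have size at most $N/R-1=M$.

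Let $X_{\mathbf d}$ be the cache of virtual receiver $\mathbf d$. Let $Z_k$ be the virtual broadcast sent when each virtual receiver $\mathbf d$ asks for file $d_k$. Then $(X_{\mathbf d},Z_k)$ determines $W_{d_k}$, as required.

\subsection{Preparations for the Lower Bound}

Write $t=n-1+\delta$ with $n$ an integer and $0\le\delta<1$, and put $\gamma:=(K+1)/(K-t)$. Linear interpolation gives
\begin{equation}\label{eq:PL}
\MN(K,p)=\frac{K-t}{t+1}\Big(1+\gamma\,\frac{\delta(1-\delta)}{n(n+1)}\Big).
\end{equation}
For $t\ge2$ we have $\frac{(n+\delta)\delta(1-\delta)}{n(n+1)}\le\min\{\frac3{40},\frac{t-2}4\}$. Indeed, for $n=3$ the numerator is at most $\min\{0.9,3\delta\}$, and for $n\ge4$ the fraction is at most $1/16$. Since $1/(1+z)\ge1-z$, we obtain, for $t\ge2$ and $\gamma\le8/3$,
\begin{equation}\label{eq:c}
\MN(K,p)\le\frac{K-t}{t+c},\qquad c:=1-\gamma\min\Big\{\frac3{40},\frac{t-2}4\Big\}\ge0.8 .
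\end{equation}

Appendix~\ref{app:reduce} disposes of the boundary cases by means of known converses:

\begin{lemma}\label{lem:reduce}
It suffices to prove the lower bound of Theorem~\ref{thm:gap} when
\[
N\ge3,\qquad M\ge1,\qquad t\ge2,\qquad K>1.6t+1.28,\qquad\text{and }M\ge3/2\text{ if }\rho\ge6 .
\]
\end{lemma}

We assume these conditions from now on. They imply $\gamma\le8/3$ and $p<5/8$.

Given an admissible $s$ and a number $0<\phi\le S^2/(sN^2)$, define
\begin{gather*}
\eta:=p\sqrt{2(s+1)\phi},\qquad\chi:=\frac{(s^2-1)p^2}3,\qquad\theta:=\frac{(s+1)p-\chi}2,\qquad\theta':=\theta+\frac{(s+1)p^2}2,\\
\mu_q:=\eta-\theta+(q-1)\theta'+\frac\chi{qM},\qquad\Lambda:=\rho+\frac2\eta,\\
K_1:=s-\frac12-\frac{2(\theta-\chi)}\eta,\qquad K_2:=s-\frac12+\frac{2\theta'}\eta .
\end{gather*}

\begin{lemma}\label{lem:q}
Suppose that $\eta\le1$, $\chi\le\theta\le5/8$, and $K>K_2$. Then there is a $q\ge1$ with
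\begin{equation}\label{eq:norm}
\Rw(M)\ge\frac{\phi M}{M+\mu_q},
\end{equation}
and such that, if $q\ge2$,
\begin{align}
M\Lambda&\ge(K-K_1)+(q-2)(K-K_2),\label{eq:q1}\\
\frac{\mu_q}M&\le\Lambda\max\Big\{\frac{\mu_2}{K-K_1},\frac{\theta'}{K-K_2}\Big\}.\label{eq:q2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Since $\sum_ar_a\nu_{a-1}=TN-(s^3-s)M/6$, we have $MD_q/(sN^2)=M+\mu_q-\eta$. The right side of \eqref{eq:conv} is therefore at least
\[
\frac{4\phi M(B\eta-M-\mu_q)}{(B\eta)^2}.
\]
The choice $B_q:=2(M+\mu_q)/\eta\ge11/4$ gives \eqref{eq:norm}, provided that $(q,B_q)$ satisfies \eqref{eq:users}.

If a pair $(e,B_e)$ violates \eqref{eq:users}, then $K\le s-\frac12+(N-2+B_e)/e$. Also,
\[
N-2+B_e\le M\Lambda+2\big((e-1)\theta'-\theta+\chi\big)/\eta .
\]
Together these give $M\Lambda\ge(K-K_1)+(e-1)(K-K_2)$, which fails for large $e$. Let $q$ be the smallest index satisfying \eqref{eq:users}. If $q\ge2$, then $e=q-1$ yields \eqref{eq:q1}. Finally, \eqref{eq:q2} follows from \eqref{eq:q1} and $\mu_q\le\mu_2+(q-2)\theta'$.
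\end{IEEEproof}

Put $\psi:=1.6\,\phi/(\rho-1)$. Each of the following conditions makes the right side of \eqref{eq:norm} at least $\frac58\Rup(M)$:
\begin{align}
&(\psi-1)t+\psi c\ge t\mu_q/M;\label{eq:P}\\
&1.6\,\phi\ge\rho-1+\bar\mu\quad\text{for some }\bar\mu\in[0,1]\text{ with }\bar\mu\ge\mu_q.\label{eq:Q}
\end{align}
For \eqref{eq:P} this follows from \eqref{eq:c} and $K-t=(\rho-1)t$. For \eqref{eq:Q}, note that $(\rho-1+\bar\mu)M/(M+\bar\mu)$ is at least $\rho-1$ when $M\ge\rho-1$, and at least $N/(M+1)$ when $M\le\rho-1$.

\subsection{Proof of the Lower Bound}

We distinguish three ranges of $\rho$. In each, the chosen $s$ is admissible, and the stated estimates imply the assumptions of Lemma~\ref{lem:q}.

\subsubsection{The range $\rho\le4$}
Take $s=1$, put $u:=1-p$, and let $\phi=S^2/N^2=4u^2$. Then $\eta=4pu$, $\chi=0$, $\theta=p$, $\theta'=p(1+p)$, and
\[
\psi=6.4pu,\quad\mu_1=3p-4p^2,\quad\mu_2=p(1+3u),\quad\Lambda=\frac{1+2u}{2pu},\quad K_1\le0,\quad K_2=\frac1u .
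\]
Moreover, $Ku>0.6t+1.28\ge2.48$.

Suppose $q=1$. For $p\le1/2$, condition \eqref{eq:Q} with $\bar\mu=\mu_1$ reads
\[
10.4p^3-15.8p^2+7.4p-1\ge0 .
\]
This cubic is concave on $[\frac14,\frac12]$, with end values $0.025$ and $0.05$. For $p\ge1/2$ we have $\psi\ge3/2\ge1+\mu_1/M$, so \eqref{eq:P} holds.

Suppose $q\ge2$. By \eqref{eq:q2} and $c\ge0.8$, condition \eqref{eq:P} follows from the two inequalities
\begin{align}
(\psi-1)K+5.12u&\ge\frac1{2u}+\frac52+3u,\label{eq:a}\\
\psi-1+\frac{0.8\psi}t&\ge\frac{(1+p)(3-2p)}{2(Ku-1)}.\label{eq:b}
\end{align}

Let $p\le3/8$. The right side of \eqref{eq:a} is at most $5.42$. As $K\ge2/p$, the left side is at least $(17.92pu-2)/p$. The concave function $17.92pu-2-5.42p$ is positive at $p=1/4$ and at $p=3/8$, so \eqref{eq:a} holds. Further, $Ku\ge10/3$, so $\theta'/(K-K_2)\le2p/K\le\mu_2/K$. Thus \eqref{eq:a} implies \eqref{eq:b}.

Let $p\ge3/8$, so that $\psi\ge3/2$. Then \eqref{eq:a} holds because $1/(2u)\le0.202K$ and
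\[
0.298K+2.12u\ge2\sqrt{0.298\cdot2.12\cdot2.48}>2.5 .
\]
Inequality \eqref{eq:b} holds because $(1+p)(3-2p)\le25/8$ and $(0.5+1.2/t)(0.6t+0.28)\ge1.628>25/16$ for $t\ge2$.

\subsubsection{The range $4\le\rho\le6$}
Take $s=2$. By the Cauchy--Schwarz inequality, $\sigma_2\ge(3\nu_2+2M)/\sqrt{11}$. Hence $S\ge yN$, where
\[
y:=3.636-5.671p .
\]
Let $\phi=y^2/2$. Then
\[
\eta=\sqrt3\,py\le0.961,\quad\chi=p^2,\quad\theta-\chi=1.5p(1-p),\quad\theta'=1.5p+p^2,\quad\psi=\frac{0.8py^2}{1-p}.
\]
The function $1.6\phi-\rho+1=0.8y^2-1/p+1$ is concave on $[\frac16,\frac14]$ and exceeds $0.79$ at both ends. In particular $\psi>1$. Since $\mu_1\le0.961-0.208<0.79$, condition \eqref{eq:Q} holds if $q=1$.

Suppose $q\ge2$. We have $\theta-\chi\ge\eta/4$ and $\theta'\le\eta/2$. Hence $K_1\le1$ and $K_2\le2.5$, while $K\ge8$. Also $\mu_2\le\eta+2p^2$ and $\Lambda p=1+2p/\eta\le1.521$. So \eqref{eq:q2} gives
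\[
\frac{t\mu_q}M\le\frac{t\Lambda(\eta+2p^2)}{K-1}\le\frac{Ct}{t-1/4},\qquad C:=\eta+2p+3.05p^2 .
\]
This bound is convex and decreasing in $t$. As $\gamma\le3/2$, the left side of \eqref{eq:P} is at least
\[
(\psi-1)t+\psi\big(1-\tfrac32\min\{\tfrac3{40},\tfrac{t-2}4\}\big),
\]
which is linear on $[2,2.3]$ and increasing afterwards. It thus suffices to check $t=2$ and $t=2.3$, and for this it suffices that
\[
2.625\psi-1.75-C\ge0\qquad\text{and}\qquad2.84\psi-2.05-C\ge0 .
\]
After multiplication by $1-p$, both left sides are cubics in $p$. They are concave on $[\frac16,\frac14]$, since the $\psi$-term contributes less than $-71$ to the second derivative and the $C$-term less than $24$. At $p=1/6$ we have $\psi>1.158$ and $C<1.195$. At $p=1/4$ we have $\psi>1.312$ and $C<1.652$. So both inequalities hold at the ends, and hence throughout.

\subsubsection{The range $\rho\ge6$}
Take $s=\lceil2\rho/5\rceil\ge3$. Then $15s/8\le\rho\le5s/2$ and $(s-1)p\le2/5\le(s+1)p\le2/3$. Appendix~\ref{app:phi} shows that we may take $\phi=5\rho/8$. Then $\eta=\sqrt{1.25(s+1)p}$ and $\theta'\le\frac{19}{36}(s+1)p$, and we get
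\[
\eta\le0.913,\quad\chi\le\tfrac4{45}\le\theta,\quad\theta'\le0.352,\quad\theta'/\eta\le0.39,\quad\Lambda\le\rho+2.83,\quad K_1\le K_2\le0.4\rho+1.28 .
\]
As $M\ge3/2$, we have $\mu_1\le\eta<1$ and $\mu_2\le0.913+\frac1{18}+\frac4{135}<1$. So if $q\le2$, then \eqref{eq:norm} gives $\Rw(M)\ge\frac58N/(M+1)$.

If $q\ge3$, then $\mu_q\le1+0.352(q-2)\le0.676(q-1)$, and \eqref{eq:q1} yields
\[
\frac{t\mu_q}M\le\frac{0.676(\rho+2.83)\,t}{(t-0.4)\rho-1.28}\le0.845+\frac{3.07}{\rho-1}.
\]
The last step holds because the middle term is largest at $t=2$. On the other hand, $\psi=\rho/(\rho-1)$, and $\gamma\le1.3$ gives $c\ge0.9$. The left side of \eqref{eq:P} is therefore at least $0.9+2.9/(\rho-1)$. Since $\rho\ge6$, condition \eqref{eq:P} holds. This completes the proof of Theorem~\ref{thm:gap}.

\subsection{Proof of Remark~\ref{rem:asym}}\label{sec:asym}

Let $\alpha:=2-\sqrt2$ and $s=\lfloor\alpha\rho\rfloor$, which is eventually admissible. With $z=ap$, uniformly in $a\le s$,
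\[
\sigma_a^2/N^2=(1-z)^2+\alpha z-z^2/2+o(1)=(1-z/\sqrt2)^2+o(1).
\]
Hence
\[
\frac S{N\rho}\to\int_0^\alpha\Big(1-\frac z{\sqrt2}\Big)dz+\frac{\alpha(1-\alpha)}{\sqrt2}=\alpha\Big(\frac52-\sqrt2\Big).
\]
For $\phi=S^2/(sN^2)$ we get $\phi/\rho\to\alpha(5/2-\sqrt2)^2$. The limits of $\eta,\theta,\chi$ are about $0.90$, $0.24$, $0.11$, and $\Lambda,K_1,K_2$ are $O(\rho)=o(K)$. So Lemma~\ref{lem:q} applies, and $\mu_q/M\to0$. The remark follows from \eqref{eq:norm} and \eqref{eq:dec}.

\section{Proof of Theorems~\ref{thm:avg} and \ref{thm:lin}}\label{sec:avg}

\subsection{Codes for Distinct Demands}

A \emph{$k$-code of rate $R$} is a code for $k\le N$ receivers that only has to serve demand vectors with distinct entries, and whose rate averaged over these vectors is at most $R$. After symmetrization, each such vector has rate at most $R$. Put $N':=N-k+1$ and $p':=M/N'$.

\begin{lemma}\label{lem:lin}
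A $k$-code of rate $R$ with linear caching functions has $R\ge\MN(k,p')$.
\end{lemma}
\begin{IEEEproof}
Assume $p'<1$. We first build a code that serves all demands and caches each file separately. It runs the given encoder on a linear combination of libraries. A related device is used for achievability in \cite{Tun}.

A \emph{superfile} $\Phi_\ell$ consists of one library $W^{\ell,\tau}$ for each ordered $(k-1)$-tuple $\tau$ of distinct file indices. The files of $W^{\ell,\tau}$ with index in $\tau$ are zero, and its other $N'$ files are independent and uniform. Receiver $i$ stores $Z_i(W^{\ell,\tau})$ for all $\ell$ and $\tau$. So it stores a separate function of each superfile, of relative size at most $p'$.

Suppose that the receivers want $\Phi_{\ell_1},\dots,\Phi_{\ell_k}$. Let $\mathbf d_{-j}$ denote $\mathbf d$ without its $j$th entry. For each $\mathbf d$ with distinct entries, the transmitter sends the broadcast $X_{\mathbf d}$ computed on the library
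\[
\Omega_{\mathbf d}:=\sum_{j=1}^kW^{\ell_j,\mathbf d_{-j}} .
\]
By linearity, receiver $i$ knows $Z_i(\Omega_{\mathbf d})$, so it decodes file $d_i$ of $\Omega_{\mathbf d}$. That file is zero in every summand with $j\ne i$. The receiver thus obtains file $d_i$ of $W^{\ell_i,\mathbf d_{-i}}$. As $\mathbf d$ varies, it obtains each constituent file of $\Phi_{\ell_i}$ exactly once. So the new code has rate at most $R$, for any number of superfiles and any demands.

Now fix $1\le n<k$, put $L=k-n$, and use the new code with $L+1$ superfiles. After symmetrization it still caches each superfile separately. Hence
\[
\zeta_1(m)\le mp',\qquad g_1\ge L(1-p'),\qquad x_1\le R-1+p' .
\]
Lemma~\ref{lem:slide} with $a=s=q=1$ gives
\[
\tfrac12L(L+1)p'\ge nL(1-p')-\tfrac12n(n+1)(R-1+p'),
\]
that is,
\[
R\ge\frac{2k-n+1}{n+1}-\frac{k(k+1)}{n(n+1)}\,p' .
\]
For $n=k$ this inequality follows from $x_1\ge0$. These $k$ lines are the segments of $\MN(k,\cdot)$.
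\end{IEEEproof}

Lemma~\ref{lem:lin} proves \eqref{eq:lin1}.

\begin{lemma}\label{lem:dist}
If $N'\ge\max\{k,2\}$, then every $k$-code of rate $R$ has $R\ge\frac58\cdot\frac M{M+1}\MN(k,p')$.
\end{lemma}
\begin{IEEEproof}
Assume $p'<1$. When $K\le N$, the proof of Theorem~\ref{thm:gap} uses only three converses: Theorem~\ref{thm:conv} and the two bounds in \eqref{eq:known} of Appendix~\ref{app:reduce}. We show that $R$ satisfies all three with $(K,N)$ replaced by $(k,N')$. This gives $R\ge\frac58\min\{\MN(k,p'),N'/(M+1)\}$, and the lemma then follows from \eqref{eq:dec}.

Convexity of $h_i$ gives $w_i\ge1-iM/(N-i+1)\ge1-ip'$ for $i\le k$, as in \cite{WSW}. By Lemma~\ref{lem:basic}, $R\ge\max_{a\le k}\sum_{i\le a}(1-ip')$. As a function of $M$, this maximum is piecewise linear with corners $(0,k)$ and $(N'/j,(j-1)/2)$, $1\le j\le k$. These corners are among the points \eqref{eq:corners} for $(k,N')$, so \eqref{eq:known} follows.

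For Theorem~\ref{thm:conv}, repeat Section~\ref{sec:conv} for the files $1,\dots,N'$, with all entropies conditioned on the other $k-1$ files. Only the demands in Lemma~\ref{lem:slide} have to change. Keep the demand of $u_i$ in $X_j$ whenever $a<a+i+j\le N'$. Give all other receivers distinct files from the $k$-element set $\{1,N'+1,\dots,N\}$. The demands are now distinct, and every file in this set is always conditioned on. The extra conditioning can only decrease $w_1,\dots,w_c$. So Lemma~\ref{lem:basic} still bounds the conditional entropy of each broadcast by $x_c$, and the rest of the proof is unchanged.
\end{IEEEproof}

\subsection{Averaging over the Demands}

Only the lower bounds in Theorem~\ref{thm:avg} and in \eqref{eq:lin2} remain. Put $\epsilon:=M^{-1/3}$. We may assume $\epsilon<1/3$. A single receiver already needs average rate $1-p$, and $1-p\ge p\,\MN(K,p)$ by \eqref{eq:dec}. So we may also assume $p\le1-\epsilon$.

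Let $k:=\min\{K,\lceil\epsilon^2N\rceil\}$. Then $N'\ge\max\{k,2\}$ and $p'\le p/(1-\epsilon^2)$. We use three properties of $\MN$.

\emph{(i) The ratio $\MN(j,\cdot)/j$ is nonincreasing in $j$.} By convexity it suffices to compare $j$ and $j-1$ at the corners $z=i/(j-1)$. There $jz=i+z$, and
\[
\MN(j,z)=\frac{j-i}{i+1}-\frac{z(j+1)}{(i+1)(i+2)}\le\frac{j-i-z}{i+1}=\frac j{j-1}\MN(j-1,z).
\]

\emph{(ii) We have $\MN(k,p')\ge\frac{1-2\epsilon}{1-\epsilon}\MN(k,p)$.} If $n-1\le kp<n$, then $p$ times the absolute right slope at $p$ is at most $\frac{k+1}{n+1}\le\MN(k,p)+1$. Also $\MN(k,p)\ge1-p\ge\epsilon$. By convexity, the relative decrease from $p$ to $p'$ is at most $\frac{\epsilon^2}{1-\epsilon^2}(1+\frac1\epsilon)=\frac\epsilon{1-\epsilon}$.

\emph{(iii) We have $\MN(k,p)\ge\MN(K,p)/(1+\epsilon)$.} If $k<K$, then $kp\ge1/\epsilon$, and the claim follows from \eqref{eq:PL} and \eqref{eq:dec}.

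Now take any code for the $K$ receivers. Let $\kappa(\mathbf d)$ be the number of distinct values among $d_1,\dots,d_k$. Partition the demand vectors into orbits under relabelings of the files. For each orbit choose $\kappa(\mathbf d)$ receivers with distinct demands. Over the orbit, their demands are uniform on all tuples with distinct entries. Picking the shortest broadcast for each tuple gives a $\kappa(\mathbf d)$-code whose rate is at most the average rate on the orbit.

By Lemmas~\ref{lem:lin} and \ref{lem:dist} and by (i), this average is at least
\[
\beta\,\MN(\kappa(\mathbf d),p')\ge\beta\,\frac{\kappa(\mathbf d)}k\MN(k,p'),
\]
where $\beta=1$ for linear caching functions and $\beta=\frac58(1-\epsilon^3)$ in general. For uniform demands, the mean of $\kappa$ is at least $k-\binom k2/N\ge k(1-\epsilon^2/2)$. With (ii) and (iii), the average rate of the code is at least
\[
\beta(1-\epsilon^2/2)(1-2\epsilon)\MN(K,p).
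\]
Since $\epsilon^2/2+\epsilon^3\le\epsilon$, both theorems follow.

\section{Conclusion}

The worst-case rate-memory tradeoff is determined within a factor of $1.6$ for all parameters, in place of $2.00884$. The average-case tradeoff is determined within the same factor in the limit of large caches. For linear caching functions the scheme of Maddah-Ali and Niesen is asymptotically optimal, whatever the number of receivers.

Linearity enters only where a receiver computes its cache content for a sum of libraries. Whether nonlinear caching functions can beat $\MN(K,p)$ by a constant factor as $M\to\infty$ remains open.

\appendices

\section{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}

\subsection{Known Converses}

Let $\bar N:=\min\{K,N\}$. By \cite[Theorem~2 and Section~IV-A]{YMA}, $\Rw$ is bounded below by the lower convex envelope of the memory-rate points
\begin{equation}\label{eq:corners}
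(0,\bar N)\qquad\text{and}\qquad\Big(\frac{N-i}j,\ \frac{j-1}2+\frac{i(i+1)}{2j}\Big),\quad0\le i<j\le\bar N .
\end{equation}
We use the cut-set bound of \cite{MN} and a smooth consequence of \eqref{eq:corners}:
\begin{equation}\label{eq:known}
\Rw(M)\ge1-p,\qquad\Rw(M)\ge\frac{N-M}{M+\sqrt{M^2+(N/\bar N)^2}} .
\end{equation}
The last function is a product of two nonnegative, decreasing, convex functions of $M$, so it is convex. It therefore suffices to check it at the points \eqref{eq:corners}. It is exact at $(0,\bar N)$ and for $j=1$.

For a point $(M,R)$ with $j\ge2$, put $\tau=i/(j-1)$. Then $N-M=(j-1)(M+\tau)$ and $R\ge(j-1)(1+\tau^2)/2$. With $z=1/(M+\sqrt{M^2+1})$ we have
\[
z(M+\tau)=(1-z^2)/2+z\tau\le(1+\tau^2)/2 .
\]
So $R\ge z(N-M)$, which suffices because $N/\bar N\ge1$.

We also need
\begin{equation}\label{eq:small}
\Rw(M)\ge1+N/3-M\qquad\text{if }2\le N\le4\text{ and }K>N .
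\end{equation}
For $N=3,4$, every point in \eqref{eq:corners} satisfies this. For $N=2$ the bound is due to \cite{Tian}. It also follows from Lemma~\ref{lem:slide} with $s=q=1$ and $n=2$, which gives $1-g_1\ge2g_1-3x_1$. Then $R=w_1+x_1\ge w_1+g_1-\frac13\ge\frac53-M$.

\subsection{The Boundary Cases}

Let $\xi:=\Rup(M)/\Rw(M)$, and let $A(y):=(y+\sqrt{1+y^2})/(1+y)$, which is increasing for $y\ge0$. We show that $\xi\le1.6$ in six cases.

\emph{Case 1: $t\ge2$ and $K\le1.6t+1.28$.} By convexity, $\MN(K,p)/(1-p)$ is nonincreasing in $t$. If $K\le4$, its value at $t=2$ is $K/3<1.6$. If $K\ge5$, its value at $t_1=(K-1.28)/1.6>2$ is at most $K/(t_1+0.8)=1.6$ by \eqref{eq:c}. So the cut-set bound suffices.

\emph{Case 2: $K\le N$ and $t\le2$.} The cut-set bound suffices if $K=1$, and also if $K\le3$ and $t\ge1$. Otherwise, \eqref{eq:PL} and \eqref{eq:known} give
\[
\xi\le A(t)\Big(1+\gamma\frac{\delta(1-\delta)}{n(n+1)}\Big).
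\]
For $t<1$ we have $\gamma\le3/(2-t)$, so $\xi\le1.26\,A(1)<1.53$. For $1\le t\le2$ and $K\ge4$ we have $\gamma\le5/2$, so $\xi\le\frac{53}{48}A(2)<1.56$.

In the remaining cases $K>N$, and \eqref{eq:known} gives
\begin{equation}\label{eq:xi}
\xi\le A(M)/(1-p).
\end{equation}

\emph{Case 3: $\rho\ge6$ and $M\le3/2$.} Here $\xi\le1.2\,A(3/2)<1.59$.

\emph{Case 4: $N=2$.} For $M\le1/2$, \eqref{eq:xi} gives $\xi<1.44$. For $M\ge5/4$, the cut-set bound and \eqref{eq:dec} give $\xi\le\rho\le1.6$. In between, use \eqref{eq:small}. The line $1.6(5/3-M)$ lies above $2/(M+1)$ on $[\frac12,1]$ and above $2/M-1$ on $[1,\frac54]$. By convexity only the endpoints have to be checked.

\emph{Case 5: $N\ge3$ and $M\le10/9$.} If $M\le1/2$, then again $\xi<1.44$. If $N\ge5$, then \eqref{eq:xi} gives $\xi\le\frac97A(10/9)<1.59$. If $N\in\{3,4\}$, then $N/(M+1)\le1.6(1+N/3-M)$ holds at $M=1/2$ and at $M=10/9$, and hence in between. Now apply \eqref{eq:small}.

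\emph{Case 6: $N\ge3$, $M\ge10/9$, and $t\le2$.} Since $t>M>1$, we have $\MN(K,p)=(4K-2-(K+1)t)/6$. If $K=4$, then $N=3$ and $M\le3/2$, so this is at most $\frac43(2-M)$, and \eqref{eq:small} suffices. If $K\ge5$, then
\[
4.092(K-t)-6t\,\MN(K,p)=K\big((t-2)^2+0.092\big)+t^2-2.092t\ge5t^2-18.092t+16.368 .
\]
The last quadratic has negative discriminant, so $\MN(K,p)\le0.682(\rho-1)$. By \eqref{eq:known},
\[
\xi\le0.682\big(1+\sqrt{1+M^{-2}}\big)\le0.682\big(1+\sqrt{1.81}\big)<1.6 .
\]

If $K\le N$ and $t\ge2$, then $M\ge2$ and $N\ge3$. So all parameters outside the six cases satisfy the conditions of Lemma~\ref{lem:reduce}.

\section{Proof that $S^2/(sN^2)\ge5\rho/8$}\label{app:phi}

Let $s\ge3$ and $15s/8\le\rho\le5s/2$. For $a\ge2$,
\[
\nu_1^2-\nu_a^2=(a-1)(2\rho-a-1)M^2\ge(a-1)sM^2\ge T_aM^2 .
\]
Thus $\sigma_a\le\nu_1$, and $\sigma_a-\nu_a=T_aM^2/(\sigma_a+\nu_a)\ge T_aM/(2\rho-3)$. As $\sum_aT_a=(s^3-s)/3$,
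\[
\frac S{sM}\ge E(\rho):=\rho-\frac{s+1}2+\frac{\sqrt T}s(\rho-s)+\frac{s^2-1}{3(2\rho-3)} .
\]
It remains to show that $E(\rho)\ge\rho\sqrt{5\rho/(8s)}$. Since $2\rho-3\ge11s/4$, we have $E''\le0.13/s$. The right side has second derivative at least $0.375/s$. The difference is therefore concave in $\rho$, and it suffices to check the endpoints. For $s\ge3$ we have $\sqrt T\ge0.7071s+0.328$, and so
\begin{align*}
E(5s/2)&\ge2s-0.5+1.5\sqrt T+s/15+0.02\ge3.127s\ge\tfrac52s\cdot\tfrac54,\\
E(15s/8)&\ge1.375s-0.5+0.875\sqrt T+4s/45+0.056\ge2.0825s-0.157\ge2.03s\ge\tfrac{15}8s\sqrt{75/64}.
\end{align*}

\end{document}
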